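\documentclass[11pt,twoside]{article}
\usepackage[textwidth=6in,textheight=8.2in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hP}{\widehat{\mathbf P}}
\newcommand{\hE}{\widehat{\mathbf E}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
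\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{AVERAGING AND QUENCHED DIFFUSION FOR DETERMINISTIC WALKS IN RANDOM ENVIRONMENTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A deterministic walk in a random environment describes a particle carried through a disordered medium by chaotic dynamics. We study such walks on $\Z^d$, $d\geq2$. Each site holds an independently chosen piecewise expanding map, and the particle changes site through small holes, which may vary in time. No Markov partition or common invariant measure is assumed. Averaging the holes produces a classical random walk in a random environment. We prove that if this walk satisfies Sznitman's condition (T), then for every sufficiently small hole size the deterministic walk has a non-zero velocity and obeys an invariance principle in almost every environment. We also identify its velocity and diffusion matrix to leading order. Finally, we obtain the quenched invariance principle for Gibbs walks, with no small parameter, under a ballisticity criterion involving a single finite ball. The results are illustrated on lattices of tent maps.
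\end{abstract}

\tableofcontents

\section{Introduction}
Transport in a disordered medium is often produced by deterministic chaos. The standard picture is the random Lorentz gas, where a particle bounces between scatterers that are placed at random and then frozen. Lattices of chaotic maps are simpler models of the same mechanism, and have been used to study the effect of disorder on diffusion \cite{Radons,Klages,SS}. The basic question is whether, in a typical fixed medium, the randomness of the initial condition is enough to produce Brownian motion at large scales. A statement of this kind is called a quenched invariance principle.

For Markovian walks in i.i.d.\ environments on $\Z^d$, $d\geq2$, this question is well understood in the ballistic regime. Following Kalikow \cite{Kalikow}, Sznitman and Zerner proved a law of large numbers by means of regeneration times \cite{SZ}. Sznitman introduced condition (T), and deduced from it a non-zero velocity and an annealed invariance principle \cite{Sz00,Sz01}. Finite-size forms of the condition were found in \cite{Sz02,BDR,GR}. Building on Bolthausen and Sznitman \cite{BS}, the quenched invariance principle was established by Rassoul-Agha and Sepp\"al\"ainen \cite{RS} and by Berger and Zeitouni \cite{BZ}.

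Much less is known for deterministic walks. Aimino and Liverani showed in \cite{AL} that several such models reduce to walks with exponentially decaying memory, known as Gibbs walks, and proposed the development of a general theory for them. Dolgopyat and Karagulyan proved central limit theorems on $\Z$ for expanding local dynamics with a drift \cite{DK}. Piecewise linear models that are exactly Markovian are treated in \cite{Lenci,LS,Leppanen}. In dimension $d\geq2$, we know of no earlier central limit theorem for non-Markovian deterministic walks whose local maps have no common invariant measure. There are two obstacles. The internal state remembers the cells already visited, so the usual regeneration times do not give independence. Moreover, the transition probabilities are not explicit, so it is unclear how ballisticity could be verified.

Metastability gives a way past both. Expanding maps with almost invariant intervals are approximated by Markov chains whose rates are the measures of the holes \cite{KL,GTHW,DW,BV}. Gonz\'alez-Tokman and Peters showed in \cite{GTP} that for holes varying in time, the limiting invariant density depends only on their time averages; see also \cite{GTP2}. Their idea is to show that, uniformly over the holes, the density is close to a multiple of the initially invariant one. The balance of mass then becomes a scalar equation, which can be averaged. We apply this idea to a particle that has just entered one cell of an infinite lattice. It shows that the particle can be made to forget its past exactly, and that a finite-size ballisticity criterion passes from the averaged walk to the deterministic one.

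\subsection{Statement of main results}
Let $d\geq2$ and $\cU=\{\pm e_1,\dots,\pm e_d\}$. The environment is a family $\omega=(\omega_z)_{z\in\Z^d}$ of i.i.d.\ labels, with law $\PP$. The forcing $(s_n)$ is a finite irreducible Markov chain with stationary vector $\pi$. A cell with label $a$, under forcing state $s$, has a map $T^\eps_{a,s}$ of $I=[0,1]$ and holes $H^\eps_{a,s,u}\subset I$, $u\in\cU$. The position $Z_n$ and the internal state $x_n$ evolve by
\begin{equation}\label{eq:model}
x_{n+1}=T^\eps_{a,s_n}(x_n),\qquad Z_{n+1}=Z_n+\sum_{u\in\cU}u\,\one_{H^\eps_{a,s_n,u}}(x_n),\qquad\text{where }a=\omega_{Z_n}.
\end{equation}
We take $Z_0=0$ and $x_0$ uniform on $I$. For the invariant measure of the unperturbed cell, the hole $H^\eps_{a,s,u}$ has size $\eps\beta_u(a,s)+o(\eps)$. The \emph{averaged walk} is the continuous time Markov chain that jumps from $z$ to $z+u$ at rate $\bar\beta_u(\omega_z)$, where
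\[
\bar\beta_u(a):=\sum_s\pi_s\,\beta_u(a,s).
\]
Our first result concerns the long-time behaviour at a fixed hole size. Condition (T) is recalled in Section~\ref{sec:prelim}.

\begin{thmx}\label{thm:A}
Suppose that \eqref{eq:model} satisfies \textbf{(I1)}--\textbf{(I4)} and \textbf{(P1)}--\textbf{(P5)} (see Section~\ref{sec:maps}), and that the jump chain of the averaged walk satisfies (T). For every sufficiently small $\eps>0$ there are a vector $v_\eps\neq0$ and a positive definite matrix $\Sigma_\eps$ such that, for $\PP$-a.e.\ $\omega$:
\begin{itemize}
\item[(a)] $Z_n/n\to v_\eps$ almost surely;
\item[(b)] as $N\to\infty$, the process $N^{-1/2}(Z_{\lfloor Nt\rfloor}-Ntv_\eps)$, $t\geq0$, converges in law, in the Skorokhod topology, to a Brownian motion with covariance $\Sigma_\eps$.
\end{itemize}
\end{thmx}
\noindent
If the forcing is constant or periodic, the only randomness in (a) and (b) is the point $x_0$. Otherwise the law also includes the forcing. Our second result identifies the transport coefficients.

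\begin{thmx}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, let $\bar v$ and $\bar\Sigma$ be the velocity and the diffusion matrix of the averaged walk. Then, as $\eps\to0$,
\[
v_\eps=\eps\bar v+o(\eps),\qquad \Sigma_\eps=\eps\bar\Sigma+o(\eps).
\]
\end{thmx}
\noindent
The probabilistic part of the argument needs no small parameter. For a path $(X_j)$, let $S_L$ be the first $j$ with $|X_j-X_0|\geq L$. Let $\bP$ be the annealed law of the path started at $0$, and put $\vartheta_0=1/(4\sqrt d)$. Our ballisticity criterion is that, for some unit vector $e$ and some scale $L_*$,
\begin{equation}\label{eq:crit}
\bP\big(\angle(X_{S_{L_*}},e)>\vartheta_0\big)\leq L_*^{-30000d}.
\end{equation}

\begin{thmx}\label{thm:C}
Let $(X_n)$ be a Gibbs walk on $\Z^d$, $d\geq2$ (see Definition~\ref{def:gibbs}). There is $L_0$, depending only on $d$ and the constants in that definition, such that if \eqref{eq:crit} holds for one $L_*\geq L_0$, then $(X_n)$ satisfies (a) and (b) of Theorem~\ref{thm:A}, with a non-zero velocity and a positive definite covariance.
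\end{thmx}
\noindent
For Markovian walks, (T) implies \eqref{eq:crit} at all large scales. Thus Theorem~\ref{thm:C} extends the quenched invariance principle under (T) to walks with infinite memory. The drift may be weak, and may point backwards in a positive fraction of the cells. We do not treat the regime of zero velocity, which is the one relevant to the Lorentz gas.

Several ingredients are adapted from earlier work. Criterion \eqref{eq:crit} is modelled on the polynomial condition of \cite{BDR}, and its exponent is not optimised. The regeneration scheme and the treatment of traps follow \cite{SZ,Sz01,Sz02}, and the passage from annealed to quenched follows \cite{BS,BZ}. Splitting off a reference measure is a classical device \cite{Nummelin,Young}, and auxiliary coins were combined with regeneration times in \cite{CZ}. A resolvent approach to metastable maps appears in \cite{MV}. Since the cited results on random environments use the Markov property, we prove the versions that we need.

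Section~\ref{sec:prelim} defines walks with restarts, the class that links dynamics to probability, and Section~\ref{sec:maps} lists the hypotheses on the maps. In Section~\ref{sec:cell} we use averaging to show that \eqref{eq:model} belongs to this class. Sections~\ref{sec:ball} and~\ref{sec:quenched} establish the annealed and quenched limit theorems for the class. Theorems~\ref{thm:A}--\ref{thm:C} are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:ex} treats tent maps.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and introduces the walks that we study. For $f:I\to\R$, let $\var f$ be the essential variation of its extension by zero to $\R$, and let $\|f\|_{\BV}=\var f+\|f\|_1$. Note that $\|f\|_\infty\leq\|f\|_{\BV}$. Labels take values in a standard Borel space, and all objects depend measurably on them. The letters $C,c$ denote positive constants that may change between lines.

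A \emph{record} consists of a nearest-neighbour path $(X_j)_{j\geq0}$, jump times $0=t_0<t_1<\cdots$, marks $\zeta_j\in\{0,1\}$ for $j\geq1$, and a restart time $r_j\in[t_j,t_{j+1})$ for each $j$ with $\zeta_j=1$. The \emph{record up to step $j$} consists of the entries with index at most $j$. We set $Z(t)=X_j$ for $t_j\leq t<t_{j+1}$, and $\cF_j=\sigma(X_0,\dots,X_j)$.

\begin{definition}\label{def:restart}
A \emph{walk with restarts}, with constants $\kappa,C_0>0$, consists of laws $P_{z,\omega}$ and $P^*_{z,\omega}$ on records with $X_0=z$, compatible with translations of $\Z^d$, such that each of these laws $Q$ satisfies the following for all $j$.
\begin{itemize}
\item[\textbf{(W1)}] $Q(X_{j+1}=X_j+u\mid\cF_j)\geq\kappa$ for all $u\in\cU$.
\item[\textbf{(W2)}] For every measurable set $A$ of paths,
\[
C_0^{-1}P_{X_j,\omega}(A)\leq Q\big((X_{j+i})_{i\geq0}\in A\mid\cF_j\big)\leq C_0P_{X_j,\omega}(A).
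\]
\item[\textbf{(W3)}] $Q(t_{j+1}-t_j>t)\leq C_0e^{-\kappa t}$ for $t\geq0$.
\item[\textbf{(W4)}] $Q(\zeta_j=1\mid\cF_j,\zeta_1,\dots,\zeta_{j-1})\geq\kappa$ for $j\geq1$. Given a record up to step $j$ with $\zeta_j=1$, its continuation from time $r_j$ has law $P^*_{X_j,\omega}$.
\item[\textbf{(W5)}] The law of the record up to step $j$, restricted to the event $\{X_0=z_0,\dots,X_j=z_j\}$, depends on $\omega$ only through $\omega_{z_0},\dots,\omega_{z_{j-1}}$.
\end{itemize}
We write $\bP$ and $\bP^*$ for the averages of $P_{0,\omega}$ and $P^*_{0,\omega}$ over $\omega$.
\end{definition}
\noindent
These properties extend to stopping times of the path, by summing over their values. A uniformly elliptic Markov walk is an example, with $P^*=P$, $\zeta_j=1$ and $r_j=t_j$. The next definition is a local, nearest-neighbour version of the class introduced in \cite{AL}.

\begin{definition}\label{def:gibbs}
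A \emph{history} is a word $h=(a_0,u_0,\dots,a_{j-1},u_{j-1},a_j)$ listing the labels seen and the steps made. A \emph{Gibbs walk} with history $h$ makes the step $u\in\cU$ with probability $g(u\mid h)$. We require $\inf g>0$, and that for some $C>0$ and $\nu\in(0,1)$,
\[
|g(u\mid h)-g(u\mid h')|\leq C\nu^k
\]
whenever $h$ and $h'$ end with the same $k$ steps and the same $k+1$ labels.
\end{definition}

\begin{example}
Let each $T_a:I\to I$ have finitely many full $C^2$ branches, with uniform expansion and uniformly bounded second derivative. Attach a step to each branch, so that the branches carrying any given step have total length at least $c$. The transfer operator of these branches maps a cone of log-Lipschitz functions strictly inside itself. Contraction of the projective metric \cite{Liverani} shows that the resulting deterministic walk is a Gibbs walk; compare \cite{AL}.
\end{example}

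Finally, consider a uniformly elliptic Markov walk in an i.i.d.\ environment. Suppose that $X_n\cdot w\to\infty$ almost surely for some $w$. Cut the path at the times when $X_n\cdot w$ reaches a new maximum below which it never falls again. Under the annealed law the pieces are independent, and identically distributed apart from the first \cite{SZ}. \emph{Condition (T)} of \cite{Sz01} states that, for some such $w$, the diameters of the pieces have an exponential moment. Their mean displacement is non-zero; let $e$ be its direction. Cram\'er's bound then gives
\begin{equation}\label{eq:T}
\bP\big(\angle(X_{S_L},e)>\vartheta_0\big)=O(L^{-p})\qquad\text{for every }p>0.
\end{equation}

\section{Lattices of metastable maps and their perturbations}\label{sec:maps}
In this section we state the hypotheses on \eqref{eq:model}. They are lattice analogues of those in \cite{GTHW,GTP}.

\subsection{The initial system}
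When $\eps=0$ the cells are isolated, and a cell with label $a$ evolves under a map $T^0_a:I\to I$.
\begin{itemize}
\item[\textbf{(I1)}] Piecewise expansion.\\
There is a critical set $\mathcal C_a=\{0=c_0<\dots<c_q=1\}$ such that each branch of $T_a^0$ extends to a $C^2$ function near $[c_{i-1},c_i]$, with derivative of modulus greater than $1$. At a critical point, $T_a^0$ is regarded as taking both one-sided limits as values. The map $a\mapsto(T_a^0,\mathcal C_a)$ has finite range.
\item[\textbf{(I2)}] Mixing.\\
$T_a^0$ has a unique absolutely continuous invariant probability measure $\mu_a$, and it is mixing. Its density is denoted by $\phi_a$.
\item[\textbf{(I3)}] No return.\\
There are sets $H_a^0\subset\mathcal C_a$ of infinitesimal holes, and a finite set $E^0\subset I$ of entry points, such that $H_a^0$ is disjoint from $(T_a^0)^k(\mathcal C_a)$ for $k\geq1$, and from $(T_a^0)^k(E^0)$ for $k\geq0$.
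\item[\textbf{(I4)}] Positivity.\\
$\phi_a>0$ on $H_a^0$. (It is continuous at these points by Lemma~\ref{lem:holes}.)
\end{itemize}
By \cite{HK}, the Perron--Frobenius operator $\mathcal L_a^0$ of $T_a^0$ satisfies, for some $\alpha\in(0,1)$,
\begin{equation}\label{eq:mix}
\Big\|(\mathcal L_a^0)^nf-\phi_a\int f\Big\|_{\BV}\leq C\alpha^n\|f\|_{\BV}.
\end{equation}

\subsection{The perturbations}
All constants and limits below are uniform in $a$, $s$ and $u$.
\begin{itemize}
\item[\textbf{(P1)}] Disorder and forcing.\\
The labels are i.i.d. The forcing is a Markov chain on a finite set $\Xi$, with irreducible transition matrix $M$ and fixed initial state $s_*$. The labels, the forcing and $x_0$ are independent.
\item[\textbf{(P2)}] Small perturbations.\\
Up to a finite set, $I$ is the disjoint union of the holes $H^\eps_{a,s,u}$, $u\in\cU$, and of intervals $J_1,\dots,J_q$ depending on $\eps,a,s$. As $\eps\to0$, $J_i$ converges to $[c_{i-1},c_i]$, and the $C^2(J_i)$ distance between $T^\eps_{a,s}:I\to I$ and the $i$th extended branch of $T_a^0$ tends to zero.
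\item[\textbf{(P3)}] Location of holes.\\
Each hole consists of at most $C$ intervals, on which $T^\eps_{a,s}$ is $C^2$ with $|(T^\eps_{a,s})'|\geq1$ and $|(T^\eps_{a,s})''|\leq C$. The holes lie within $o(1)$ of $H_a^0$. Their images lie in an $o(1)$-neighbourhood $E^\eps$ of $E^0$.
\item[\textbf{(P4)}] Size of holes.\\
$\mu_a(H^\eps_{a,s,u})=\eps\beta_u(a,s)+o(\eps)$, where $\beta_u$ is bounded and $\inf_{a,u}\bar\beta_u(a)>0$.
\item[\textbf{(P5)}] Uniform Lasota--Yorke inequality.\\
Let $\mathcal L^\eps_{a,s}$ be the Perron--Frobenius operator of $T^\eps_{a,s}$, and $R^\eps_{a,s}f=\mathcal L^\eps_{a,s}(\one_{J_1\cup\dots\cup J_q}f)$. After increasing $\alpha<1$ if necessary,
\[
\|R^\eps_{a,s_n}\cdots R^\eps_{a,s_1}f\|_{\BV}\leq C\alpha^n\|f\|_{\BV}+C\|f\|_1\qquad\text{for all }s_1,\dots,s_n.
\]
\end{itemize}
We write $\bar\beta=\sum_u\bar\beta_u$ and $p_*=\inf_{a,u}\bar\beta_u(a)/\bar\beta(a)>0$.

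\section{Averaging in a single cell}\label{sec:cell}
Let $X_j$ be the successive sites visited by \eqref{eq:model}, and let $t_j$ be $\eps$ times the time of the $j$th jump. This section proves the following.

\begin{theorem}\label{thm:cell}
Assume \textbf{(I1)}--\textbf{(I4)} and \textbf{(P1)}--\textbf{(P5)}. For small $\eps$, marks and restart times can be added to $(X_j,t_j)$ so that it becomes a walk with restarts, with constants independent of $\eps$. For each $n$, the annealed law of $(X_0,\dots,X_n,t_n)$ converges to that of the averaged walk as $\eps\to0$.
\end{theorem}

Fix a label $a$; all estimates will be uniform in it. A density for the pair $(s,x)$ is a vector $f=(f_s)_{s\in\Xi}$ of functions on $I$. Its norms, variation and integral are summed over $s$, and $\bar f$ denotes the row vector $(\int f_s)_s$. Define
\[
(\cR f)_{s'}=\sum_sM_{ss'}R^\eps_{a,s}f_s,\qquad
(\cJ_uf)_{s'}=\sum_sM_{ss'}\mathcal L^\eps_{a,s}(\one_{H^\eps_{a,s,u}}f_s).
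\]
Starting from $f$, the density of $(s_{n+1},x_{n+1})$ on the event that the first jump is by $u$ and occurs at time $n+1$ is $\cJ_u\cR^nf$.

We call $f$ \emph{entering} if it is supported in $E^\eps$. Just after a jump the density is entering, and its variation is at least of order $1/\eps$. We therefore use
\[
\|f\|_\eps=\|f\|_1+\eps\var f,\qquad
[f]=\begin{cases}\|f\|_\eps&\text{if $f$ is entering,}\\ \|f\|_{\BV}&\text{otherwise.}\end{cases}
\]
In both cases $\eps\|f\|_{\BV}\leq\|f\|_\eps\leq[f]\leq\|f\|_{\BV}$. For a finite union $U$ of intervals, let $\|f\|_U$ be $\sup_U|f|$ plus the variation of $f$ on the components of $U$.

The first lemma controls densities uniformly over the holes, as in \cite{GTHW,BV,GTP}.

\begin{lemma}\label{lem:holes}
The density $\phi_a$ is continuous at the points of $H_a^0$. For every $\eta>0$ there are $m\geq1/\eta$ and $\delta>0$ such that, if $U$ is the $\delta$-neighbourhood of $H_a^0$ in $I$ and $\eps$ is small, then:
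\begin{itemize}
\item[(a)] $\cR^nf=0$ on $U$ for every entering $f$ and $0\leq n<m$;
\item[(b)] $\sum_s\|(\cR^mg)_s-(\bar gM^m)_s\phi_a\|_U\leq\eta\|g\|_{\BV}$ for every $g$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $k$ and consider the branches of a composition of $k$ of the maps, following only the intervals $J_i$. As $\eps\to0$, the endpoints of their images accumulate in $\bigcup_{n=1}^k(T_a^0)^n(\mathcal C_a)$. By \textbf{(I3)}, for small $\delta$ and $\eps$, each component of $U$ is contained in or disjoint from each image. The inverse branches $y$ satisfy $|y'|\leq\lambda^{-k}$ and $|y''|\leq C_k$, with $\lambda>1$ fixed, and they have disjoint ranges. Summing the variations of $(g\circ y)|y'|$ gives
\[
\var_U(\cR^kg)\leq(\lambda^{-k}+C_k\delta)\|g\|_{\BV}.
\]
The same bound holds for $\phi_a=(\mathcal L_a^0)^k\phi_a$, which proves continuity. Take $k$ large and then $\delta$ small. Since $\|\cR^{m-k}g\|_{\BV}\leq C\|g\|_{\BV}$, the differences in (b) then have total variation at most $\frac\eta3\|g\|_{\BV}$ on $U$, for every $m\geq k$.

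The operators $R^\eps_{a,s}$ are contractions of $L^1$, and by \textbf{(P2)} they converge to $\mathcal L_a^0$ on continuous functions. The unit ball of $\BV$ is compact in $L^1$, so the convergence is uniform on it. Together with \eqref{eq:mix}, this bounds the $L^1$ norm of the differences in (b) by $(C\alpha^m+o(1))\|g\|_{\BV}$. Since $\sup_U|h|\leq\var_Uh+\|h\|_1/\delta$, we obtain (b) by taking $m$ large.

Finally, for entering $f$ and $n<m$, the support of $\cR^nf$ lies within $o(1)$ of $(T_a^0)^n(E^0)$. Decreasing $\delta$, which preserves (b), gives (a) by \textbf{(I3)}.
\end{proof}

By \textbf{(I4)} and \textbf{(P4)}, the holes have length $O(\eps)$. Hence, by \textbf{(P3)}, whenever $U$ contains the holes,
\begin{equation}\label{eq:J}
\|\cJ_uf\|_\eps\leq C\eps\|f\|_U\leq C\eps\|f\|_{\BV}.
\end{equation}
For $\theta\in[0,1]$, define the exit operators
\[
A_u^\theta f=\sum_{n\geq0}e^{-\eps\theta(n+1)}\cJ_u\cR^nf .
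\]
We also put $n_0=\lceil\log\eps/\log\alpha\rceil$, so that $\alpha^{n_0}\leq\eps$ and $\eps n_0\to0$.

\begin{proposition}\label{prop:avg}
There is $K>0$ such that as $\eps\to0$, uniformly in $\theta\in[0,1]$ and $f$,
\begin{align}
\int A_u^\theta f&=\frac{\bar\beta_u(a)}{\theta+\bar\beta(a)}\int f+o(1)[f],\label{eq:mass}\\
\|A_u^\theta f\|_\eps&\leq K\Big|\int f\Big|+o(1)[f].\label{eq:norm}
\end{align}
If $f\geq0$, then also
\begin{equation}\label{eq:sum}
\sum_{n\geq0}\|\cJ_u\cR^nf\|_\eps\leq K\int f+o(1)[f],\qquad \|\cR^nf\|_1\leq Ce^{-c\eps n}[f].
\end{equation}
\end{proposition}
\begin{proof}
We proceed in three steps. Suppose first that $\theta>0$. Put $\chi=e^{-\eps\theta}$ and $g=\eps\sum_{n\geq0}\chi^n\cR^nf$. The series converges in $\BV$ by \textbf{(P5)}. We have $A_u^\theta f=\chi\eps^{-1}\cJ_ug$ and
\begin{equation}\label{eq:res}
g=\chi^k\cR^kg+\eps\sum_{n<k}\chi^n\cR^nf\qquad(k\geq1).
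\end{equation}
Fix $\eta>0$, take $m$ and $U$ from Lemma~\ref{lem:holes}, and write $\mathcal E=\eta(\|g\|_{\BV}+[f])$. Constants below do not depend on $\eta$, and $\eps$ is small depending on $\eta$.

\setcounter{step}{0}
\begin{step}
We have $\sum_s\|g_s-\pi_s\phi_a\int g\|_U\leq C\mathcal E$, and
\begin{equation}\label{eq:balance}
\int A_u^\theta f=\bar\beta_u\int g+O(\mathcal E),\qquad \int f=(\theta+\bar\beta)\int g+O(\mathcal E).
\end{equation}
\end{step}
Integrating each component of \eqref{eq:res} with $k=1$ gives $|\bar g-\bar gM|\leq C\eps(\|g\|_{\BV}+[f])$. As $M$ is irreducible, $|\bar g-\pi\int g|$ obeys a bound of the same form. Now take $k=m$. The last term of \eqref{eq:res} vanishes on $U$ if $f$ is entering, and otherwise has $\BV$ norm at most $Cm\eps[f]$. Lemma~\ref{lem:holes}(b) gives the first claim. Integrating it over the holes and using \textbf{(P4)} gives the first identity in \eqref{eq:balance}. The second follows from the balance of mass
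\[
\int f=\frac{1-\chi}{\eps}\int g+\sum_u\int A_u^\theta f,
\]
which is the integral of \eqref{eq:res} with $k=1$.

\begin{step}
We have $\|g\|_{\BV}\leq C[f]$, and \eqref{eq:mass}--\eqref{eq:norm} hold for $\theta>0$.
\end{step}
Using \textbf{(P5)} in \eqref{eq:res}, with a large fixed $k$, gives $\|g\|_{\BV}\leq C(\|g\|_1+[f])$. If $f\geq0$, then $\|g\|_1=\int g\leq C[f]+C\mathcal E$ by \eqref{eq:balance}. For small $\eta$ the term containing $\|g\|_{\BV}$ can be absorbed, which proves the bound. For general $f$, apply this to its positive and negative parts. Thus $\mathcal E\leq C\eta[f]$. Since $\eta$ is arbitrary, \eqref{eq:balance} gives \eqref{eq:mass}. Also, by \eqref{eq:J} and Step 1,
\[
\|A_u^\theta f\|_\eps\leq C\|g\|_U\leq C\Big|\int g\Big|+C\mathcal E\leq K\Big|\int f\Big|+C\eta[f].
\]

\begin{step}
The estimates extend to $\theta=0$, and \eqref{eq:sum} holds.
\end{step}
Letting $\theta\downarrow0$ for $f\geq0$ gives $\sum_n\|\cR^nf\|_1\leq C[f]/\eps$. The terms decrease, so $\|\cR^nf\|_1\leq C\|f\|_{\BV}/(\eps n)$, and this extends to signed $f$. By \textbf{(P5)}, $\cR^{2n}$ has norm at most $C\alpha^n+C/(\eps n)$ on $\BV$. Taking $n$ to be a large multiple of $1/\eps$ and iterating, we get $\|\cR^n\|_{\BV}\leq Ce^{-c\eps n}$. Hence the series converge in $\BV$ at $\theta=0$, and the estimates extend by continuity. Since $\|\cR^{n_0}f\|_{\BV}\leq C[f]$, we also obtain the second bound in \eqref{eq:sum}.

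For the first bound, the terms with $n<m$ contribute $o(1)[f]$, as in Step 1. By \eqref{eq:J} and \textbf{(P5)}, the others contribute at most
\[
C\eps\sum_{n\geq m}\big(\alpha^{n/2}\|f\|_{\BV}+\|\cR^{\lfloor n/2\rfloor}f\|_1\big)\leq C\alpha^{m/2}[f]+C\int g,
\]
where $g$ is taken at $\theta=0$. We conclude by \eqref{eq:balance}, since $m\geq1/\eta$.
\end{proof}

The next lemma shows that a fixed fraction of an entering density forgets its past exactly. Put $K'=4K/p_*$.

\begin{lemma}\label{lem:restart}
There are $c_*>0$ and probability densities $f_a^*$ of uniformly bounded variation, independent of $\eps$, with the following property for small $\eps$. For every entering probability density $f$ with $\|f\|_\eps\leq2K'$ there is an integer $n(f)$, independent of $a$, such that $\cR^{n(f)}f\geq c_*f_a^*$.
\end{lemma}
\begin{proof}
For any fixed $k$, no mass leaves before time $k$ if $\eps$ is small, by Lemma~\ref{lem:holes}(a). By \eqref{eq:J} and \textbf{(P5)}, the mass lost up to time $3n_0$ is then at most $C\alpha^k+C\eps n_0$. This loss is therefore $o(1)$. Hence the vector of masses of $\cR^nf$ is $\bar fM^n+o(1)$ for $n\leq3n_0$. Moreover, $\|\cR^nf\|_{\BV}\leq C$ for $n\geq n_0$.

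By irreducibility there is $c_1>0$ such that, among any $|\Xi|$ consecutive values of $n$, one satisfies $(\bar fM^n)_{s_*}\geq c_1$. Take $m,U$ from Lemma~\ref{lem:holes}, and let $n(f)$ be the first such $n\geq n_0+m$. Lemma~\ref{lem:holes}(b), applied to $\cR^{n(f)-m}f$, gives
\[
(\cR^{n(f)}f)_{s_*}\geq(c_1-o(1))\phi_a-C\eta\qquad\text{on }U.
\]
By \textbf{(I4)}, this is bounded below by a positive constant once $\eta$ and $\delta$ are fixed small enough. Let $f_a^*$ be the uniform density on $\{s_*\}\times U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
The law $P_{z,\omega}$ starts from the uniform density $f^0$ on $\{s_*\}\times I$, and $P^*_{z,\omega}$ starts from $f^*_{\omega_z}$. Let $\cK$ be the set of entering probability densities with $\|f\|_\eps\leq K'$, and let $\cK^+$ consist of $\cK$, $f^0$ and the densities $f^*_a$.

From a density $f\in\cK^+$, the next step is $u$ with probability $p_u(f)=\int A_u^0f$, and the density after that step is $\widehat A_uf=A_u^0f/p_u(f)$. By \eqref{eq:mass} and \eqref{eq:norm}, for small $\eps$ we have $p_u(f)\geq p_*/2$ and $\widehat A_uf\in\cK$. Thus the density at the $j$th jump, conditioned on $\cF_j$, lies in $\cK$. This gives \textbf{(W1)}, and \eqref{eq:sum} gives \textbf{(W3)}. If $f,f'\in\cK$, then $f-f'$ is entering and has integral zero, so
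\[
|p_u(f)-p_u(f')|+\|\widehat A_uf-\widehat A_uf'\|_\eps\leq\tfrac12\|f-f'\|_\eps
\]
for small $\eps$. Follow one path from two densities in $\cK^+$. The logarithms of the two conditional probabilities of its $i$th step differ by at most $C2^{-i}$. This proves \textbf{(W2)} for cylinders, and hence for all sets.

We construct the marks inductively. Let $\rho$ be the record up to step $j\geq1$, without $\zeta_j$ and $r_j$. Let $f_\rho$ be the conditional density of $(s,x)$ at the $j$th jump, given $\rho$. Put $c_2=\min(c_*,p_*/4)$ and $a=\omega_{X_j}$. If $\|f_\rho\|_\eps>2K'$, set $\zeta_j=0$. Otherwise wait for $n=n(f_\rho)$ iterations. If the particle has not jumped and its state is $(s,x)$, use an independent coin to set $\zeta_j=1$ and $r_j=t_j+\eps n$ with probability
\[
c_2f_a^*(s,x)/(\cR^nf_\rho)(s,x).
\]
In all other cases set $\zeta_j=0$. This does not alter the trajectory.

Given $\rho$, the event $\zeta_j=1$ has probability $c_\rho=c_2\one_{\{\|f_\rho\|_\eps\leq2K'\}}$, and on this event the state at the restart time has density $f_a^*$. The later marks are then constructed as under $P^*$. This gives the second part of \textbf{(W4)}. By induction, $f_\rho$, $c_\rho$ and $n(f_\rho)$ involve only the labels at $X_0,\dots,X_{j-1}$, which gives \textbf{(W5)}.

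For the first part of \textbf{(W4)}, Markov's inequality shows that it suffices to prove
\begin{equation}\label{eq:reg}
E\big[\|f_\rho\|_\eps\mid\cF_j,\zeta_1,\dots,\zeta_{j-1}\big]\leq K'.
\end{equation}
For $j=1$, and just after a mark equal to $1$, the left side equals $\sum_k\|\cJ_u\cR^kf\|_\eps/p_u(f)$ with $f=f^0$ or $f_a^*$. This is at most $2K/(p_*/2)=K'$. Now assume \eqref{eq:reg} at step $j$. Given $\rho$, the density on the event that $\zeta_j=0$ and the next jump is by $u$, after $k+1$ iterations, equals
\[
\cJ_u\cR^kf_\rho-c_\rho\one_{\{k\geq n\}}\cJ_u\cR^{k-n}f_a^*.
\]
Sum over $k$ and average over $\rho$. By \eqref{eq:sum}, the norms total at most $K+o(1)K'+2c_2K\leq2K$. By \eqref{eq:mass}, the masses total at least $p_*-o(1)K'-c_2\geq p_*/2$. Their ratio is the left side of \eqref{eq:reg} at step $j+1$, so the induction closes.

Finally, iterating \eqref{eq:mass} and \eqref{eq:norm} shows that for every path $z_0=0,z_1,\dots,z_n$ and $\theta\in[0,1]$, uniformly in $\omega$,
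\[
E_{0,\omega}\big[e^{-\theta t_n};X_1=z_1,\dots,X_n=z_n\big]\longrightarrow\prod_{j<n}\frac{\bar\beta_{z_{j+1}-z_j}(\omega_{z_j})}{\theta+\bar\beta(\omega_{z_j})}.
\]
The right side is the corresponding Laplace transform for the averaged walk. The laws are tight by \textbf{(W3)}, so they converge.
\end{proof}

\section{Ballisticity and regeneration}\label{sec:ball}
In this section we consider an arbitrary walk with restarts satisfying \eqref{eq:crit}. After relabelling and reflecting the axes, we may assume $e\cdot e_1\geq1/\sqrt d$.

The \emph{level} of a site $x$ is $x\cdot e_1$. Let $\sigma_k$ be the first step at which the path reaches level $k$. A level $k\geq1$ is \emph{marked} if $\zeta_{\sigma_k}=1$. It is a \emph{regeneration level} if, in addition, the path never goes below level $k$ after step $\sigma_k$. The restart times at regeneration levels cut the record into \emph{blocks}. We write $Y$, $\Theta$ and $\tau$ for the displacement, duration and number of steps of the first block. Let $\cD$ be the event that the path never goes below its initial level, and let $\hP=\bP^*(\,\cdot\mid\cD)$.

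\begin{theorem}\label{thm:regen}
There is $L_0=L_0(d,\kappa,C_0)$ such that, if \eqref{eq:crit} holds with $L_*\geq L_0$, then $\bP^*(\cD)>0$, there are almost surely infinitely many regeneration levels, and the following hold under $\bP$ and $\hP$.
\begin{itemize}
\item[(a)] For each $k\geq0$, the record after the restart at the first regeneration level above $k$, translated to the origin, has law $\hP$. It is independent of the pair formed by the earlier record and the labels at levels at most $k$.
\item[(b)] Each moment of $\tau$ and $\Theta$ is bounded by a constant depending only on its order and on $d,\kappa,C_0,L_*$.
\end{itemize}
Consequently, $Z(t)/t\to v:=\hE Y/\hE\Theta\neq0$ almost surely. Under $\bP$, the process $B^N(t)=N^{-1/2}(Z(Nt)-Ntv)$ converges to a Brownian motion with covariance $\Sigma:=\Cov_{\hP}(Y-v\Theta)/\hE\Theta$.
\end{theorem}

\begin{proof}
Steps 1 and 2 turn the criterion into a stretched exponential bound on backtracking. Step 3 constructs the blocks and bounds their radii. Steps 4 and 5 exclude deep traps, and so bound the time spent in a block. Write
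\[
\Phi(L,\vartheta)=\bP\big(\angle(X_{S_L},e)>\vartheta\big).
\]
An \emph{$L$-move} runs the path until it is at distance at least $L$ from its current position. We call the move \emph{successful} if its displacement makes an angle at most $\vartheta$ with $e$.

\setcounter{step}{0}
\begin{step}
For all $L\geq L_*^{120}$ we have $\Phi(L,2\vartheta_0)\leq\exp(-L^{0.95})$.
\end{step}
We claim that if $L\geq L_0$, $\vartheta\in[\vartheta_0,2\vartheta_0]$ and $\Phi(L,\vartheta)\leq L^{-30000d}$, then
\begin{equation}\label{eq:induct}
\Phi(L',\vartheta+3/L)\leq\exp(-L'/L^6)\qquad\text{for }L^{120}\leq L'\leq L^{14400}.
\end{equation}
The right side is at most $\exp(-(L')^{0.95})$, which is less than $(L')^{-30000d}$. We can therefore iterate along the scales $L_*^{120^k}$. The total increase of the angle is less than $\vartheta_0$, and the step follows.

To prove the claim, call $x$ \emph{bad} if, under $P_{x,\omega}$, the first $L$-move fails with probability greater than $L^{-15000d}$. This event has probability at most $L^{-15000d}$. By \textbf{(W5)}, it depends only on labels at distance less than $L$ from $x$. Let $m=\lceil L'/L^5\rceil$. The probability that the ball $B(0,L')$ contains $m$ bad sites at mutual distances at least $2L$ is at most
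\[
\big(C(L')^dL^{-15000d}\big)^m\leq e^{-m}.
\]
Fix any other environment. Its bad sites in $B(0,L')$ are covered by $m$ balls of radius $2L$.

Let $w$ be a unit vector at angle $\frac\pi2-\vartheta-\frac1L$ from $e$. Make successive $L$-moves, stopping at the end of the move during which $S_{L'}$ occurs. Let $y_i$ be the value of $X\cdot w/L$ after $i$ moves. A move changes $y$ by at most $2$, and a successful one increases it by at least $1/(2L)$. Given the past, a move succeeds with probability at least $\kappa^{2dL}$, by \textbf{(W1)}. From a site that is not bad, it fails with probability at most $C_0L^{-15000d}$, by \textbf{(W2)}.

Let $\mathcal B\subset\R$ be the $2$-neighbourhood of $\{x\cdot w/L:x\in B(0,L')\text{ is bad}\}$. Its length is at most $8m$. Define
\[
\varphi(y)=\int_0^y\big(1-(1+L^{5/2})\one_{\mathcal B}(t)\big)\,dt,\qquad F(y)=\int_y^\infty e^{-\varphi(t)}\,dt.
\]
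Since $\varphi'\leq1$, a failure from $y$ increases $F$ by at most $2e^{2-\varphi(y)}$, and a success decreases it by at least $e^{-1-\varphi(y)}/(2L)$. At a bad site, $\varphi'=-L^{5/2}$ on $[y,y+2]$, so a success decreases $F$ by at least $\exp(L^{3/2}/4-\varphi(y))/(4L)$. For $L_0$ large, the expected change is negative at both kinds of site. Hence the stopped sequence $F(y_i)$ is a positive supermartingale.

If $X_{S_{L'}}\cdot w\leq-L'/L$, the final value of $y_i$ is at most $4-L'/L^2$. Since $|\varphi(y)-y|\leq32L'L^{-5/2}$, this has probability at most
\[
F(0)/F(4-L'/L^2)\leq\exp\big(-L'/(2L^2)\big).
\]
Now suppose $\psi:=\angle(X_{S_{L'}},e)>\vartheta+3/L$. Choose $w$ in a plane containing $e$ and $X_{S_{L'}}$, on the opposite side of $e$. Then
\[
\frac{X_{S_{L'}}\cdot w}{|X_{S_{L'}}|}=-\sin\Big(\psi-\vartheta-\frac1L\Big)\leq-\frac3{2L}.
\]
The admissible vectors $w$ have a $\frac1{2L}$-net with at most $CL^d$ points, and some point of this net satisfies $X_{S_{L'}}\cdot w\leq-L'/L$. Thus $\Phi(L',\vartheta+3/L)\leq e^{-m}+CL^d\exp(-L'/(2L^2))$, which proves \eqref{eq:induct}.

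From now on, constants depend only on $d,\kappa,C_0,L_*$. Put $c_d=1/(2\sqrt d)$.

\begin{step}
Under $\bP$ and $\bP^*$, the probability that $X_j\cdot e_1<c_dL/2$ for some $j\geq S_L$ is at most $C\exp(-cL^{0.95})$.
\end{step}
Use $\rho$-moves, with $\rho=c_dL/10$ and $\vartheta=2\vartheta_0$. A successful move with displacement $x$ raises the level by at least $(1/\sqrt d-2\vartheta_0)|x|=c_d|x|$. By Step 1 and Markov's inequality, outside a set of environments of probability $CL^d\exp(-\rho^{0.95}/2)$, every site of $B(0,2L)$ has failure probability at most $\exp(-\rho^{0.95}/2)$. A bounded number of consecutive successes takes the path out of this ball. Hence, by \textbf{(W2)}, all moves begun before $S_{2L}$ succeed, except with probability $C\exp(-cL^{0.95})$.

In that case the endpoints $x$ of these moves have increasing levels and satisfy $x\cdot e_1\geq c_d|x|$. For $S_L\leq j\leq S_{2L}$ we obtain $X_j\cdot e_1\geq c_d(L-\rho)-\rho\geq c_dL/2$. Summing over $L,2L,4L,\dots$ proves the step.

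\begin{step}
We have $q_*:=\bP^*(\cD)\geq c$, statement (a) holds, and the radius of each block exceeds $L$ with probability at most $C\exp(-cL^{0.95})$.
\end{step}
By Step 2 the level tends to infinity, and there is a constant $k$ such that it stays above $-k$ with $\bP$-probability at least $1/2$. Making $k$ initial steps in direction $e_1$ and using \textbf{(W1)}--\textbf{(W2)} gives $q_*\geq\kappa^k/(2C_0)$.

Suppose level $k$ is marked. By \textbf{(W5)}, the record up to step $\sigma_k$ involves only labels below level $k$. By \textbf{(W4)}, its continuation has law $P^*_{X_{\sigma_k},\omega}$. If stopped on going below level $k$, the continuation involves only the remaining labels. Therefore:
\begin{equation}\label{eq:fresh}
\parbox{0.85\textwidth}{given the record up to step $\sigma_k$ and the labels below level $k$, the translated and stopped continuation has the law of the stopped record under $\bP^*$.}
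\end{equation}

Wait for the first marked level. If the path later goes below it, let $D_1$ be the greatest height gained above it before this happens. Then wait for the first marked level above the current maximum, and repeat. Let $G_i$ be the number of new levels needed in the $i$th wait. The first regeneration level is
\[
\Lambda=G_1+D_1+\dots+D_{n-1}+G_n,
\]
where $n$ is the first attempt that is never undercut. By \textbf{(W4)}, each $G_i$ is conditionally dominated by a geometric variable with parameter $\kappa$. By \eqref{eq:fresh}, each attempt is undercut with conditional probability $1-q_*$. By Step 2, it is undercut with $D_i\geq L$ with conditional probability at most $C\exp(-cL^{0.95})$. For small $c'$, conditionally on the earlier path and marks, we thus have
\[
\bE\,e^{c'G_i}\leq1+q_*/4,\qquad \bE\big[e^{c'D_i^{0.95}};\text{attempt $i$ is undercut}\big]\leq1-q_*/2.
\]
Subadditivity of $t\mapsto t^{0.95}$ gives
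\[
\bE\exp(c'\Lambda^{0.95})\leq\sum_{n\geq1}(1+q_*/4)^n(1-q_*/2)^{n-1}\leq C.
\]
If the first block has radius at least $L$, then either $\Lambda\geq c_dL/2$ or the event of Step 2 occurs. This bounds its radius. The same argument applies to $\bP^*$, and $\hP\leq\bP^*/q_*$.

The event that $k'$ is the first regeneration level above $k$ is the intersection of two events. One is that $k'$ is marked and every marked level strictly between $k$ and $k'$ is undercut before step $\sigma_{k'}$. The other is that the continuation lies in $\cD$. On the latter, whether the whole path lies in $\cD$ is decided by step $\sigma_{k'}$. Summing \eqref{eq:fresh} over $k'$, first with $k=0$, shows that there are infinitely many blocks, that they are independent, and that all but the first have the law of the first block under $\hP$. The same summation then gives (a) for every $k$.

\begin{step}
For large $b$, put $L=b^{1.08}$. For each $x\in B(0,L)$, outside a set of environments of probability $\exp(-cb^{1.2})$,
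\[
P_{x,\omega}\big(\text{the path leaves $B(0,L)$ before returning to $x$}\big)\geq e^{-b/3}.
\]
\end{step}
Let $\bar w=\hE Y/\hE(Y\cdot e_1)$, so that $|\bar w|\leq C$. Put $h=\lceil b^{0.4}\rceil$, and let $y$ be a site of level $h$ nearest to $h\bar w$. At the ends of successive blocks, $X-(X\cdot e_1)\bar w$ has centred i.i.d.\ increments, apart from the first. Level $h$ is reached within $h$ blocks. By Kolmogorov's inequality and Step 3, with $\bP$-probability at least $1-Ch^{-1/2}$ the path stays in $B(0,Ch)$ until step $\sigma_h$, and $|X_{\sigma_h}-y|\leq h^{3/4}$.

For a large constant $C_1$, define the cost
\[
\Psi(z)=-\log P_{z,\omega}\big(\text{the path hits $z+y$ before leaving $B(z,C_1h)$}\big).
\]
By \textbf{(W1)}, always $\Psi\leq Ch$. Outside a set of environments of probability $Ch^{-1/2}$, the event in the last paragraph has quenched probability at least $1/2$. Correcting the endpoint by \textbf{(W1)} then gives $\Psi\leq Ch^{3/4}$. Hence $\EE\Psi\leq Ch^{3/4}$.

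Consider the chains of sites
\[
z_{i,k}=x+iC_2he_2+ky,\qquad 1\leq i\leq c_3b/h,\quad 0\leq k<\lceil3L/h\rceil.
\]
The angle between $y$ and $\pm e_2$ is bounded below. For a large integer $C_2$, the balls $B(z_{i,k},C_1h)$ therefore avoid $x$, and balls with different $i$ are disjoint. By \textbf{(W5)}, the total costs $\Psi_i=\sum_k\Psi(z_{i,k})$ are independent. Within one chain, the variables $\Psi(z_{i,k})/h$ are bounded, and split into a bounded number of families of independent variables. H\"older's inequality gives
\[
\EE e^{\Psi_i/h}\leq\exp(CLh^{-5/4})\leq\exp(Cb^{0.98}/h).
\]
Thus $\PP(\Psi_i>b/8)\leq e^{-cb/h}$. Except with probability $\exp(-cb^2/h^2)\leq\exp(-c'b^{1.2})$, some chain has $\Psi_i\leq b/8$. Walk straight from $x$ to $z_{i,0}$ and follow this chain, which raises the level by at least $3L$. By \textbf{(W1)}--\textbf{(W2)}, the probability of doing so is at least
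\[
\kappa^{C_2c_3b}\,C_0^{-\lceil3L/h\rceil}\,e^{-b/8}\geq e^{-b/3},
\]
provided $c_3$ is small and $b$ is large.

\begin{step}
Statement (b) holds.
\end{step}
Take $b=\log n$ and $L=b^{1.08}$. Suppose the bound of Step 4 holds throughout $B(0,L)$. By \textbf{(W2)}, the number of visits to any site before $S_L$ is dominated by a geometric variable with parameter $n^{-1/3}/C_0$. If $S_L>n$, some site is visited at least $cnL^{-d}$ times. If $\tau>n$ and $S_L\leq n$, the first block has radius at least $L$. Hence
\[
\bP(\tau>n)\leq Ce^{-cL^{0.95}}+CL^d\big(e^{-cb^{1.2}}+e^{-cn^{2/3}L^{-d}}\big)\leq C\exp\big(-c(\log n)^{1.02}\big).
\]
Since $\Theta\leq t_{\tau+1}$, \textbf{(W3)} gives $\bP(\Theta>n^2)\leq\bP(\tau\geq n)+C_0ne^{-\kappa n}$. The same bounds hold for $\bP^*$, and hence for $\hP$. This proves (b).

The blocks after the first are i.i.d.\ with all moments, and $Y\cdot e_1\geq1$. The remaining assertions are the law of large numbers and Donsker's theorem for the sums of $(Y,\Theta)$, followed by a time change, as in \cite{Sz00}.
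\end{proof}

\section{The quenched invariance principle}\label{sec:quenched}
We now fix the environment. In this section constants may depend on the walk.

\begin{theorem}\label{thm:quenched}
In the setting of Theorem~\ref{thm:regen}, suppose that $t_{j+1}-t_j$ is bounded below by a positive constant. Then $\Sigma$ is positive definite and, for $\PP$-a.e.\ $\omega$, the process $B^N$ converges under $P_{0,\omega}$ to a Brownian motion with covariance $\Sigma$.
\end{theorem}
\noindent
The proof rests on the fact that two particles in the same environment visit few common sites. We begin with two particles in independent environments.

\begin{lemma}\label{lem:avoid}
There is an integer $R$ with the following property. Take two independent paths of law $\bP^*$, translated to start at sites of level $0$ whose second coordinates differ by at least $R$. With probability at least $cn^{-2/3}$, their portions up to the first visits to level $n$ are disjoint and do not go below level $0$.
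\end{lemma}
\begin{proof}
At the cost of a factor $q_*^2$, we may use $\hP\otimes\hP$. The regeneration levels of the two paths are then independent renewal processes, whose increments have all moments. An increment equals $1$ with positive probability, by \textbf{(W1)} and \textbf{(W4)}. By the renewal theorem, every level is a regeneration level with probability at least $c$.

The first common regeneration level has all moments. To see this, advance one process once, and then repeatedly run the lower process until it reaches or passes the higher. Each trial ends in equality with probability at least $c$, and raises the maximum by at most one increment. Thus the first common level exceeds $k$ with probability at most $Ce^{-c\sqrt k}+2k\,\hP(Y\cdot e_1>\sqrt k)$.

The common regeneration levels cut the pair into i.i.d.\ pieces, which occupy disjoint ranges of levels. Let $\rho_i$ be the larger of the two radii in the $i$th piece; it has all moments. Let $D_i$ be the difference of the second coordinates after $i$ pieces, with signs chosen so that $D_0\geq R$. Then $(D_i)$ is a symmetric random walk on $\Z$, with $|D_i-D_{i-1}|\leq2\rho_i$. It is non-degenerate, since the blocks with steps $(e_1)$ and $(e_2,e_1)$ both have positive probability.

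Let $\iota$ be the first $i\geq1$ with $2\rho_i\geq D_{i-1}$. The paths are disjoint in all pieces before the $\iota$th, we have $D_i>0$ for $i<\iota$, and $|D_\iota|\leq4\rho_\iota$. From $x\geq1$, the walk $(D_i)$ becomes non-positive within $Cx^2$ steps with probability at least $1/4$, by the central limit theorem. Its expected number of visits to $x$ before $\iota$ is therefore at most $Cx^2$. Hence, uniformly in $D_0$,
\[
E\big[|D_\iota|;\iota<\infty\big]\leq C\sum_{x\geq1}x^2E[\rho_1;2\rho_1\geq x]\leq C_3.
\]
Take $R\geq2C_3$. Optional stopping and H\"older's inequality give
\[
D_0/2\leq E[D_{n+1};\iota>n+1]\leq(D_0+C\sqrt n)\,P(\iota>n+1)^{3/4}.
\]
The first $n+1$ pieces cover the levels $0,\dots,n$, so the lemma follows.
\end{proof}

For a large integer $n$, put $\ell=\lceil n^{1/24}\rceil$ and $\mathbb B=[-n,n]^d\cap\Z^d$. Let $V_z$ be the event that the path visits $z$. Let $G$ be the event that each of the first $n+1$ blocks has at most $\ell$ steps and duration at most $\ell$. By Theorem~\ref{thm:regen}(b), $\bP(G^c)$ decays faster than any power of $n$.

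\begin{lemma}\label{lem:inter}
We have $\sum_{z\in\mathbb B}\EE\big[P_{0,\omega}(V_z)^2\big]\leq C\ell^2n^{2/3}$.
\end{lemma}
\begin{proof}
The sum is the expected number of sites of $\mathbb B$ visited by both of two paths $X,X'$, which are independent given $\omega$. For $1\leq k\leq2n$, let $O_k$ be the event that their portions up to the first visits to level $k$ share a site of level at least $k-\ell$. Suppose both paths satisfy $G$. Each then visits at most $\ell$ sites of negative level. It also visits at most $\ell$ sites of any level $j\in[0,n]$, and does so before reaching level $j+\ell$. Hence the sum is at most $C\ell\big(1+\sum_kP(O_k)\big)$.

Let $O_k'\subset O_k$ be the event that, on reaching level $k$, the path $X'$ makes $R$ steps in direction $\pm e_2$ away from $X_{\sigma_k}$, and that thereafter the two paths are disjoint and stay at levels at least $k$ until they reach level $k+2n$. Condition on the two paths up to level $k$. By \textbf{(W1)}--\textbf{(W2)}, each admissible pair of continuations has quenched probability at least $\kappa^RC_0^{-4}$ times the product of its two probabilities under $P^*$. By \textbf{(W5)}, these two probabilities and the probability of the past depend on three disjoint sets of labels. Their expectation therefore factorises, and Lemma~\ref{lem:avoid} gives
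\[
P(O_k')\geq cn^{-2/3}P(O_k).
\]
On $O_k'$, the paths share no site above level $k$ before reaching level $k+2n$. Thus $O_k'$ and $O_{k'}'$ are disjoint if $k'>k+\ell$. It follows that $\sum_kP(O_k')\leq\ell+1$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
Suppose $w^T\Sigma w=0$. Then, $\hP$-almost surely, $w\cdot Z(r)=(w\cdot v)r$ at every restart time $r$ of a regeneration level. Take a finite path from $0$ that stays at non-negative levels and ends on its first visit to some positive level. By \textbf{(W1)}, \textbf{(W4)} and \eqref{eq:fresh}, with positive probability the walk follows this path and regenerates at its end. Since $d\geq2$, such paths with a given endpoint can be arbitrarily long, and then $r$ is arbitrarily large. Hence $w\cdot v=0$, and $w\cdot x=0$ for all $x$ of positive level. Thus $w=0$.

Fix $T>0$ and a bounded Lipschitz function on the Skorokhod space over $[0,T]$, and let $F$ be its value at $B^N$. Choose $n=\lceil CN\rceil$ larger than the possible number of jumps before time $NT$. Then $E_{0,\omega}F$ depends only on the labels in $\mathbb B$. Order $\mathbb B$ lexicographically, with the level first. Let $\cG_z$ be generated by the labels up to and including $z$, and $\cG_z^-$ by those before $z$. Then
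\[
\Var(E_{0,\omega}F)=\sum_{z\in\mathbb B}\EE\Delta_z^2,\qquad \Delta_z=\bE[F\mid\cG_z]-\bE[F\mid\cG_z^-].
\]
On $V_z$, delete the part of the trajectory between the first arrival at $z$ and the restart at the first regeneration level above $\max(z\cdot e_1,0)$. Translate the remainder so that it starts at $z$, and let $F_z$ be the value of the functional for the new trajectory. On $G$, the deleted part lasts at most $2\ell$. Since the speed is bounded, $|F-F_z|\leq C\ell N^{-1/2}$ on $G\cap V_z$. Write
\[
F=F\one_{V_z^c}+F_z\one_{V_z}+(F-F_z)\one_{V_z}.
\]
By \textbf{(W5)}, the quenched expectation of the first term does not depend on $\omega_z$, so it contributes nothing to $\Delta_z$. In the second term, Theorem~\ref{thm:regen}(a) lets us integrate out the remainder with respect to $\hP$, conditionally on $\cG_z$. What is left is $\one_{V_z}$ times a function of the trajectory up to its arrival at $z$. By \textbf{(W5)} again, this contributes nothing. Therefore, by Lemma~\ref{lem:inter},
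\[
\Var(E_{0,\omega}F)\leq\frac{C\ell^2}{N}\sum_{z\in\mathbb B}\EE\big[P_{0,\omega}(V_z)^2\big]+Cn^d\,\bP(G^c)\leq CN^{-1/6}.
\]
This is summable along $N=2^k$. Apply the Borel--Cantelli lemma to a countable convergence-determining family of functionals, for each integer $T$. Together with the annealed limit, this gives the quenched convergence along $N=2^k$ for $\PP$-a.e.\ $\omega$. For general $N$, write $B^N(t)=\lambda^{-1/2}B^{2^k}(\lambda t)$ with $\lambda=N2^{-k}\in(\frac12,1]$. Along any subsequence on which $\lambda$ converges, Brownian scaling gives the same limit.
\end{proof}

\section{The limit theorems and the transport coefficients}\label{sec:proofs}
We now combine the preceding sections.

\subsection{Lattices of metastable maps}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:cell}, the systems \eqref{eq:model} with small $\eps$, and the averaged walk, are walks with restarts with common constants. Let $L_0$ be the corresponding scale. By \eqref{eq:T}, there is $L_*\geq L_0$ at which the averaged walk satisfies \eqref{eq:crit} with strict inequality. The probabilities of finite paths converge as $\eps\to0$, and $S_{L_*}$ has uniform exponential tails by \textbf{(W1)}. Hence \eqref{eq:crit} holds at this same $L_*$ for all small $\eps$. Since $t_{j+1}-t_j\geq\eps$, Theorems~\ref{thm:regen} and~\ref{thm:quenched} apply. Undoing the change of time gives the result, with $v_\eps=\eps v$ and $\Sigma_\eps=\eps\Sigma$.
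\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The bounds of Theorem~\ref{thm:regen}(b) are uniform in $\eps$, and also hold for the averaged walk. For each of these walks, put
\[
\mathbf m=(\mathbf m_X,\mathbf m_t)=\frac{\hE(Y,\Theta)}{\hE\tau},\qquad \xi=(Y,\Theta)-\tau\mathbf m,\qquad \Gamma=\frac{\Cov_{\hP}(\xi)}{\hE\tau}.
\]
Let $\xi_k$ be the copy of $\xi$ for the $k$th block, and let $k_n\leq n$ be the least number of blocks containing at least $n$ steps in total. The difference between $(X_n,t_n)-n\mathbf m$ and $\sum_{k=2}^{k_n}\xi_k$ is bounded by a constant times the largest value of $\tau+\Theta$ among the first $n$ blocks. By the fourth moment bound, its $L^2$ norm is $O(n^{1/4})$. Since $k_n$ is a stopping time, Wald's identities give $\bE k_n=n/\hE\tau+O(n^{1/4})$ and
\[
\tfrac1n\,\bE(X_n,t_n)=\mathbf m+O(n^{-3/4}),\qquad \tfrac1n\Cov_{\bP}\big((X_n,t_n)\big)=\Gamma+O(n^{-1/4}),
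\]
uniformly in $\eps$. For fixed $n$, the left sides converge to their values for the averaged walk, by Theorem~\ref{thm:cell} and \textbf{(W3)}. Letting $\eps\to0$ and then $n\to\infty$ shows that $\mathbf m$ and $\Gamma$ converge to their values for that walk, for which $\mathbf m_t>0$. Finally,
\[
v=\mathbf m_X/\mathbf m_t,\qquad \Sigma=W\Gamma W^T/\mathbf m_t,\qquad\text{where }W(x,t)=x-tv.
\]
Thus $v\to\bar v$ and $\Sigma\to\bar\Sigma$.
\end{proof}

\subsection{Gibbs walks}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
It suffices to make a Gibbs walk into a walk with restarts. Take $P^*=P$ and $t_j=r_j=j$. Properties \textbf{(W1)} and \textbf{(W3)} are immediate. The conditional law of the future, given a finite past ending at $z$, has a density with respect to $P_{z,\omega}$. This density is a product of ratios of values of $g$, and its $i$th factor is $\exp O(\nu^i)$. This gives \textbf{(W2)}. It also shows that, for some $C_4\geq1$, the logarithm of the density varies by at most $C_4\nu^k$ among paths sharing their first $k$ steps, for every $k\geq0$.

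Call a law $Q=\psi P_{z,\omega}$ \emph{$A$-regular} if $\log\psi$ has this property with $A$ in place of $C_4$. Such a law has $\psi\geq e^{-A}$. For $c<e^{-A}$, write
\[
Q=cP_{z,\omega}+(1-c)Q'.
\]
Then $Q'$ is $A/(1-ce^A)$-regular. After conditioning on one step, the law of the future is $A'$-regular, where $A'=\nu A/(1-ce^A)+C_4$. Take $A=2C_4/(1-\nu)$, and then $c$ so small that $A'\leq A$.

At each step $j\geq1$, let $Q$ be the law of the future given the path and the earlier marks. With probability $c$, set $\zeta_j=1$ and continue with $P_{X_j,\omega}$. Otherwise set $\zeta_j=0$ and continue with $Q'$. By induction $Q$ is always $A$-regular, so the construction is well defined, and it leaves the law of the path unchanged. This gives \textbf{(W4)}. The probability of a finite record is computed from $c$ and the probabilities of subpaths of its path, which gives \textbf{(W5)}. Theorems~\ref{thm:regen} and~\ref{thm:quenched} now apply.
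\end{proof}

\section{Example: Lattices of tent maps}\label{sec:ex}
In this section we apply the results to a lattice version of the paired tent maps considered in \cite{GTP}.

\subsection{The system}
Let the labels and the forcing satisfy \textbf{(P1)}. Choose measurable functions $b_u(a,s)\in[0,1]$ with $\inf_{a,u}\sum_s\pi_sb_u(a,s)>0$. Put $b=\sum_ub_u$ and
\[
F^\eps_{a,s}(x)=2\big(1+\eps b(a,s)\big)\min(x,1-x).
\]
Divide the overshoot $(1,1+\eps b]$ into consecutive intervals of lengths $\eps b_u$, $u\in\cU$. If $F^\eps_{a,s}(x)\leq1$, the particle stays in its cell with state $F^\eps_{a,s}(x)$. If $F^\eps_{a,s}(x)$ lies in the interval indexed by $u$, the particle jumps by $u$ and its state becomes $F^\eps_{a,s}(x)-1$. No relation between the parameters is imposed, so the orbits of the points $\eps b(a,s)$ need not fit any Markov partition.

\begin{theorem}\label{thm:tent}
Let $\bar\beta_u(a)=\sum_s\pi_sb_u(a,s)$ and $\Delta=\sum_uu\,\bar\beta_u(\omega_0)/\bar\beta(\omega_0)$. Suppose that for some vector $w$,
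\begin{equation}\label{eq:kal}
p_*\,\EE(\Delta\cdot w)_+>\EE(\Delta\cdot w)_-.
\end{equation}
Then the lattice of tent maps satisfies the conclusions of Theorems~\ref{thm:A} and~\ref{thm:B}.
\end{theorem}
\noindent
Inequality \eqref{eq:kal} implies Kalikow's condition for the jump chain of the averaged walk \cite{Kalikow,SZ}, and hence (T) \cite{Sz01}. It remains to check the hypotheses of Section~\ref{sec:maps}.

\subsection{Conditions for the unperturbed map}
Each $T_a^0$ is the full tent map, with $\mathcal C_a=\{0,\frac12,1\}$. It is mixing with $\phi_a=1$, so \textbf{(I1)}, \textbf{(I2)} and \textbf{(I4)} hold. Take $H_a^0=\{\frac12\}$ and $E^0=\{0\}$. All forward images of $\mathcal C_a$ lie in $\{0,1\}$, which gives \textbf{(I3)}.

\subsection{Conditions for the perturbed map}
Conditions \textbf{(P2)} and \textbf{(P3)} are read off from the formula, with $E^\eps=[0,2d\eps]$. The hole indexed by $u$ has length $\eps b_u/(1+\eps b)$, so \textbf{(P4)} holds with $\beta_u=b_u$. The two remaining branches are linear and onto, with slopes of modulus at least $2$. Hence $R^\eps_{a,s}$ at least halves the variation on $(0,1)$. Each boundary value of a function is at most this variation plus its $L^1$ norm, so
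\[
\|R^\eps_{a,s_n}\cdots R^\eps_{a,s_1}f\|_{\BV}\leq3\cdot2^{-n}\|f\|_{\BV}+3\|f\|_1.
\]
This is \textbf{(P5)}, and Theorem~\ref{thm:tent} follows.

\end{document}
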